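\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Constant-Gap Optimality of Power and Antenna Selection in Large Cloud Radio Access Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a cloud radio access network with regularized zero-forcing (RZF) precoding, the active antennas, the regularization factor and the powers can be chosen by optimizing a deterministic equivalent (DE) of the average weighted sum-rate. Liu and Lau proved that the resulting loss vanishes asymptotically, without a rate, when the gains, the regularization factor, the powers and the weights all stay in fixed ranges. We show that, with $K\le S$ users and $S$ of $M$ antennas active, the loss is at most a constant times the largest weight. The constant depends on bounds on the gains and power budgets, but not on $K$, $S$ or $M$. A relative power back-off of $O(1/S)$ makes the DE solution satisfy every per-antenna constraint exactly. The result needs no cap on the powers and no condition on the weights, and it needs a positive lower bound on only one of the gains and the regularization factor. We also show that the order of the gap is optimal. Without both lower bounds the result is false, and the DE solution can achieve an arbitrarily small fraction of the optimal sum-rate.
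\end{abstract}

\section{Introduction}

A cloud radio access network (C-RAN) serves its users jointly from many distributed antennas. Instantaneous channel knowledge for all of them is expensive, so it is attractive to activate a subset chosen from the large scale fading and to apply RZF precoding \cite{Peel} on that subset. The average rates and antenna powers then have no closed form, and they are usually replaced by deterministic equivalents \cite{HLN,Wagner}. Liu and Lau \cite{LL} formulated the joint choice of antennas, regularization factor and powers in this way. Their Theorem~1 states that a solution of the DE problem is asymptotically feasible and asymptotically optimal for the original problem. It assumes that $K$, $S$ and $M$ grow proportionally, that the gains and the regularization factor are bounded above and away from zero, that the power variables are capped, and that all weights are $O(1/K)$. It gives no rate of convergence.

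Several works study the accuracy of such approximations. For RZF, limits for cooperative and clustered networks are obtained in \cite{Zhang,Niu}, and a central limit theorem for the signal-to-interference-plus-noise ratio (SINR) in \cite{ZSE}. Error rates are known for single-user links with Kronecker correlation, both for the mutual information \cite{HKLNP,Dumont} and for the rate of the minimum mean square error (MMSE) receiver \cite{AL}. For general variance profiles, there are local laws \cite{AEK} and results on ridge regression, including non-asymptotic ones \cite{BHX} and ones with vanishing regularization under flatness and connectivity conditions \cite{Huang}. We know of no bound on the optimality gap of the problem in \cite{LL}. There are two main obstacles to obtaining one under weak assumptions.
\begin{itemize}
\item \textbf{Uncapped Powers}: One stream may take a constant share of the total power. The interference that it causes need not concentrate, so we cannot rely on a uniform approximation of the objective over the feasible set.
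\item \textbf{Small Regularization}: The usual resolvent estimates degenerate as the regularization factor tends to zero. When some gains may vanish, the DE itself can be wrong in this limit.
\end{itemize}

In this paper, we prove that the gap is at most a constant times the largest weight. With unit weights, the DE design therefore loses a bounded number of nats in total, however large the network is. With the weights of \cite{LL}, the gap is $O(1/S)$. To deal with uncapped powers, we show that slightly reducing the strongest streams removes enough interference to compensate for its fluctuations. We then show by explicit networks that the order of the gap is optimal, and that the one remaining lower bound cannot be removed.

Section~\ref{sec:model} describes the model. Section~\ref{sec:form} formulates the two problems and states the main theorem, which is proved in Section~\ref{sec:gap}. Section~\ref{sec:special} presents the networks that show its limits, and Section~\ref{sec:concl} concludes.

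\section{System Model}\label{sec:model}

We use the model of \cite{LL}. A set $\cA$ of $S$ antennas, chosen out of $M$, serves $K\le S$ single-antenna users. The channel matrix $H\in\mathbb{C}^{K\times S}$ has independent entries $H_{km}\sim\mathcal{CN}(0,\sigma_{km}^2)$, $m\in\cA$, and the noise has unit power. The large scale fading factors $\sigma_{km}\ge0$ are deterministic. For $\alpha>0$ and a power vector $\bp\ge0$, the precoder is
\[
F=(H^\dagger H+\alpha S\bI)^{-1}H^\dagger\operatorname{diag}(\bp)^{1/2}.
\]
User $k$ has SINR $\gamma_k=|(HF)_{kk}|^2/(1+\sum_{l\ne k}|(HF)_{kl}|^2)$, and antenna $m$ transmits power $P_m=(FF^\dagger)_{mm}$. Logarithms are natural.

We rewrite these quantities in a form that is stable for both small and large $\alpha$. Throughout, $k,l$ denote users, $m$ denotes an antenna in $\cA$, and $x,y$ range over the disjoint union of the two sets. Put
\[
\tau=\max(1,\alpha),\quad \eta=\min(1,\alpha),\quad X=H/\sqrt{S\tau},\quad Q=(XX^\dagger+\eta\bI)^{-1},
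\]
and
\begin{equation}\label{eq:G}
J=\begin{bmatrix}0&X\\-X^\dagger&0\end{bmatrix},\quad
\Lambda=\begin{bmatrix}\eta\bI_K&0\\0&\bI_S\end{bmatrix},\quad
G=(\Lambda+J)^{-1}=\begin{bmatrix}Q&-QX\\X^\dagger Q&\bI-X^\dagger QX\end{bmatrix}.
\end{equation}
The diagonal blocks of $G$ are positive definite, and $|G_{xy}|=|G_{yx}|$. Since $F=(S\tau)^{-1/2}X^\dagger Q\operatorname{diag}(\bp)^{1/2}$,
\begin{equation}\label{eq:true}
\gamma_k=\frac{p_kt_k^2}{1+I_k},\quad t_k=1-\eta G_{kk}\in[0,1],\quad I_k=\eta^2\sum_{l\ne k}p_l|G_{kl}|^2,\quad SP_m=\frac1\tau\sum_kp_k|G_{mk}|^2.
\end{equation}
Let $A=[a_{xy}]$ be the symmetric matrix with $a_{xy}=\E|J_{xy}|^2$. Thus $a_{km}=\sigma_{km}^2/(S\tau)$, and $a_{xy}=0$ for two users or two antennas.

\section{Optimization Formulation and Main Result}\label{sec:form}

\begin{defn}[Admissible design]
Fix $0\le\alpha_{\min}\le\alpha_{\max}\le\infty$ and $0<P_{\max}\le\infty$. A design $\Psi=(\cA,\alpha,\bp)$ is admissible if $|\cA|=S$, $\alpha\in(0,\infty)\cap[\alpha_{\min},\alpha_{\max}]$, and $\bp\in\mathbb{R}_+^K$ satisfies $\max_kp_k\le P_{\max}$.
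\end{defn}

Given weights $w_k\ge0$ with $w_{\max}=\max_kw_k>0$, and budgets $\rho_m$, the original problem is
\[
\cP:\quad \cI^\circ=\sup_\Psi\ \cI(\Psi),\qquad \cI(\Psi)=\sum_kw_kR_k,\qquad\text{s.t. }\ S\,\E P_m\le\rho_m\ \ \forall m\in\cA,
\]
where $R_k=\E\log(1+\gamma_k)$ and $\Psi$ is admissible.

To define its DE, let $v$ be the unique positive solution \cite{HLN} of
\begin{equation}\label{eq:v}
1/v_x=\Lambda_{xx}+(Av)_x ,
\end{equation}
and let $V=\operatorname{diag}(v)$. The nonnegative matrix $VAV$ has row sums $1-\Lambda_{xx}v_x<1$. Hence
\begin{equation}\label{eq:Theta}
\Theta=(V^{-2}-A)^{-1}=V\sum_{n\ge0}(VAV)^nV
\end{equation}
is symmetric and entrywise nonnegative. From \eqref{eq:v} and \eqref{eq:Theta},
\begin{equation}\label{eq:ids}
\Theta=V^2+\Theta AV^2,\qquad \Theta\Lambda\one=v,\qquad \sum_mv_m=S-K+\eta\sum_kv_k .
\end{equation}
The DEs of the quantities in \eqref{eq:true} are
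\begin{equation}\label{eq:DE}
\bar\gamma_k=\frac{p_k\bar t_k^2}{1+\bar I_k},\quad \bar t_k=1-\eta v_k=v_k(Av)_k,\quad \bar I_k=\eta^2\sum_{l\ne k}p_l\Theta_{kl},\quad S\bar P_m=\frac1\tau\sum_kp_k\Theta_{mk}.
\end{equation}
With $\bar R_k=\log(1+\bar\gamma_k)$, the DE problem is
\[
\cP_E:\quad \cI^*=\sup_\Psi\ \bar\cI(\Psi),\qquad \bar\cI(\Psi)=\sum_kw_k\bar R_k,\qquad\text{s.t. }\ S\bar P_m\le\rho_m\ \ \forall m\in\cA .
\]

\begin{rem}[Agreement with \cite{LL}]
The expressions \eqref{eq:DE} are exactly those of \cite[Lemmas 1 and 2]{LL}. The user block of $\Theta$ is the inverse of the matrix with entries $\delta_{kl}v_k^{-2}-\sum_ma_{km}a_{lm}v_m^2$. Substitution then identifies the variables $1+\xi_k$, $\psi_m$ and $v_k$ of \cite{LL} with our $1/(\eta v_k)$, $1/v_m$ and $v_k/\tau$. For $l\ne k$, their $\theta_{kl}/[S(1+\xi_k)^2(1+\xi_l)^2]$ is our $\eta^2\Theta_{kl}$. Their $p_kv_k-\varphi_k$ is our $\alpha\tau^{-2}\sum_l\Theta_{kl}p_l$.
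\end{rem}

Fix a number $L\ge2$.

\begin{assumption}[Bounded gains and budgets]\label{as:1}
All gains and budgets satisfy $\sigma_{km}^2\le L$ and $1/L\le\rho_m\le L$.
\end{assumption}

\begin{assumption}[One lower bound]\label{as:2}
One of the following holds.
\begin{enumerate}
\item[(a)] $\alpha_{\min}\ge1/L$. The gains may vanish, and $\alpha_{\max}$ and $P_{\max}$ are arbitrary, possibly infinite.
\item[(b)] All gains satisfy $\sigma_{km}^2\ge1/L$, and $\alpha$ and $\bp$ are unrestricted: $\alpha_{\min}=0$ and $\alpha_{\max}=P_{\max}=\infty$.
\end{enumerate}
\end{assumption}

\begin{thm}[Constant gap between $\cP$ and $\cP_E$]\label{thm:main}
Under Assumptions \ref{as:1} and \ref{as:2}, there are constants $C_0,C_1$, depending only on $L$, such that the following hold for all $1\le K\le S\le M$ with $S\ge C_1$, and for all weights.
\begin{enumerate}
\item The optimal values satisfy $|\cI^\circ-\cI^*|\le C_1w_{\max}$.
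\item If $\Psi^*=(\cA,\alpha,\bp)$ solves $\cP_E$, then $\Psi^\flat=(\cA,\alpha,\bp/(1+C_0/S))$ is feasible for $\cP$, and
\[
\cI(\Psi^\flat)\ge\cI^\circ-C_1w_{\max}.
\]
\end{enumerate}
In case (a), one may take $C_0,C_1\le L^{c_0}$ for an absolute constant $c_0$.
\end{thm}

\begin{rem}[Comparison with \cite{LL}]
Theorem~\ref{thm:main} strengthens \cite[Theorem 1]{LL} in three ways.
\begin{itemize}
\item It gives the rate $O(1/S)$ under the assumptions of \cite{LL}, with the budgets in a fixed range. This applies to $\Psi^*$ itself, since $0\le\cI(\Psi^*)-\cI(\Psi^\flat)\le C_0w_{\max}$. Feasibility of $\Psi^\flat$ is exact at finite $S$.
\item It removes the power cap, the upper bound on $\alpha$, the condition on the weights, and proportional growth. Proposition~2 of \cite{LL} removes the cap only for fixed dimensions.
\item It removes either one of the two lower bounds. Case (b) includes the fully loaded system $K=S$ with arbitrarily small $\alpha$.
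\end{itemize}
\end{rem}

\begin{rem}[Approximate solutions]
The proof of part 2) applies to any $\Psi$ that is feasible for $\cP_E$, with the additional loss $\cI^*-\bar\cI(\Psi)$. In case (b), we must exclude the region \eqref{eq:corner} below, where every design is dominated by an explicit one. This covers suboptimal algorithms such as those of \cite{LL}, as well as the case where the supremum is not attained.
\end{rem}

\section{Analysis of the Optimality Gap}\label{sec:gap}

\subsection{Estimates for Regular Pairs}

Let $G^{(x)}$ be the inverse of $\Lambda+J$ with row and column $x$ deleted, extended by zeros. Put $\Omega=\max\{1,\|G\|,\max_x\|G^{(x)}\|\}$. We write $\|\cdot\|$ for the Euclidean or spectral norm, and $\|\cdot\|_n$ for the $L^n$ norm of a random variable.

\begin{defn}[Regular pair]
The pair $(\cA,\alpha)$ is $\kappa$-regular if $\max_xv_x\le\kappa$ and $\|\Omega\|_n\le\kappa$ for $n=100\log(eS)$.
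\end{defn}

The Hermitian part of $\Lambda+J$ is at least $\eta\bI$, so every pair is $(1/\eta)$-regular.

In this subsection and the next, Assumption~\ref{as:1} holds, the pair is $\kappa$-regular, and $S\ge C$. The letters $C$ and $c$ denote positive constants, which may change from line to line. They depend only on $L$ and $\kappa$, and $C$ and $1/c$ are at most fixed powers of $L\kappa$. Define
\[
\eps=\frac{L}{S\tau},\qquad r_x=\sum_ya_{xy},\qquad b_{xl}=\delta_{xl}+a_{xl}+\eps r_l,\qquad T_{xy}=\E|G_{xy}|^2 .
\]
Then $a_{xy}\le\eps\le L/S$ and $r_x\le L$.

\begin{lem}[Signal amplitude]\label{lem:sig}
We have $v_x\ge c$ and $|\E G_{xx}-v_x|+\Var G_{xx}\le C\eps$. Moreover,
\[
\bar t_k\ge cr_k,\qquad |\E t_k-\bar t_k|\le C\eps\bar t_k,\qquad \Var t_k\le C\eps r_k .
\]
\end{lem}

\begin{lem}[Individual links]\label{lem:link}
For every user $l$, every index $x$ and every antenna $m$,
\[
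|T_{xl}-\Theta_{xl}|\le C\eps b_{xl},\qquad \Theta_{xl}\le Cb_{xl},\qquad \Theta_{ml}\ge ca_{ml}.
\]
\end{lem}

The proofs are in Appendices \ref{ap:sig} and \ref{ap:link}. They use the Gaussian tools of \cite{HKLNP}, a stability argument of the kind used for quadratic vector equations \cite{AEK}, and a self-consistent equation for $|G_{xy}|^2$ in the spirit of \cite{EKYY}.

The errors in Lemma~\ref{lem:link} scale with the gains of user $l$, so they can be summed against uncapped powers. Define
\[
N(\bp)=\frac1\tau\max_m\sum_lp_la_{ml},\qquad q_l=\frac{p_lr_l}{\tau}.
\]
Since $\eps\tau=L/S$,
\begin{equation}\label{eq:sums}
\sum_lq_l\le SN(\bp),\qquad \eps p_lr_l=\frac{Lq_l}{S},\qquad \sum_lp_lb_{ml}\le C\tau N(\bp).
\end{equation}
Lemma~\ref{lem:link} therefore gives
\begin{equation}\label{eq:means}
\begin{gathered}
cN(\bp)\le\max_mS\bar P_m\le CN(\bp),\qquad \bar I_k\le CN(\bp),\\
|S\E P_m-S\bar P_m|+|\E I_k-\bar I_k|\le CN(\bp)/S .
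\end{gathered}
\end{equation}
In particular, $N(\bp)\le C$ whenever $\bp$ satisfies the power constraints of either problem.

\begin{lem}[Fluctuation of the interference]\label{lem:var}
Suppose that $N(\bp)\le C$. Let $\mu_{kl}=\eta^2p_lT_{kl}$ be the mean interference caused by stream $l$ at user $k$. Then
\[
\Var I_k\le\frac CS\Big(1+\sum_{l\ne k}q_l\mu_{kl}\Big).
\]
\end{lem}

The proof is in Appendix~\ref{ap:var}. The right-hand side need not be small. However, up to $C/S$, it is the mean interference that is removed when each $p_l$ is reduced by the fraction $Cq_l/S$. These fractions have a bounded sum, which is the source of the constant gap.

\subsection{Power Allocation under a Regular Pair}

\begin{prop}[Transfer of power vectors]\label{prop:tr}
Fix a $\kappa$-regular pair. There is $C_0\le C$ such that, with $\bp^\flat=\bp/(1+C_0/S)$, the following hold.
\begin{enumerate}
\item If $\bp$ is feasible for $\cP_E$, then $\bp^\flat$ is feasible for $\cP$, and $\cI(\bp^\flat)\ge\bar\cI(\bp)-Cw_{\max}$.
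\item If $\bp$ is feasible for $\cP$, then some $\bp'\le\bp$ is feasible for $\cP_E$ and satisfies $\bar\cI(\bp')\ge\cI(\bp)-Cw_{\max}$.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{ap:tr}.

\subsection{Small Regularization and Proof of Theorem~\ref{thm:main}}

In case (b), some pairs are not regular with a uniform $\kappa$. The next lemma, proved in Appendix~\ref{ap:corner}, shows that they are never optimal.

\begin{lem}[Irregular pairs are dominated]\label{lem:corner}
Under Assumptions \ref{as:1} and \ref{as:2}(b), there are positive constants $\beta,\lambda,\kappa,C$, depending only on $L$, such that the following hold for $S\ge C$.
\begin{enumerate}
\item The pair $(\cA,\alpha)$ is $\kappa$-regular unless
\begin{equation}\label{eq:corner}
K>(1-\beta)S\quad\text{and}\quad\alpha<\beta^2 .
\end{equation}
\item Suppose that \eqref{eq:corner} holds and that $(\cA,\alpha,\bp)$ is feasible for one of the two problems. Then $(\cA,1,\lambda\bp)$ is feasible for the same problem, and in that problem it strictly increases the rate of every user with $p_k>0$.
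\end{enumerate}
\end{lem}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
In case (a), every admissible pair is $L$-regular. In case (b), Lemma~\ref{lem:corner} lets us restrict both suprema to $\kappa$-regular pairs. It also shows that a solution of $\cP_E$ has such a pair, because $\cI^*>0$. The two parts of Proposition~\ref{prop:tr} give $\cI^\circ\ge\cI^*-Cw_{\max}$ and $\cI^*\ge\cI^\circ-Cw_{\max}$. Finally, $\Psi^\flat$ is feasible for $\cP$, and $\cI(\Psi^\flat)\ge\cI^*-Cw_{\max}\ge\cI^\circ-2Cw_{\max}$.
\end{IEEEproof}

\section{Lower Bounds for Some Special Cases}\label{sec:special}

All weights in this section equal one.

\subsection{Collocated Antennas and Isolated Users}

\begin{thm}[Tightness of the gap]\label{thm:tight}
The term $C_1w_{\max}$ cannot be replaced by $o(w_{\max})$ in either part of Theorem~\ref{thm:main}.
\begin{enumerate}
\item Let $K=S$, $\sigma_{km}=\rho_m=1$ and $\alpha_{\min}=\alpha_{\max}=1$, and let $P_{\max}$ be a sufficiently small absolute constant. Then $\cI^\circ-\cI^*\ge c$ for all large $S$, where $c>0$ is absolute.
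\item For $K=S=6n$ and $M=12n$, there is a network satisfying Assumptions \ref{as:1} and \ref{as:2}(a) with $L=2$, in which every solution of $\cP_E$ satisfies $\cI(\Psi^*)\le\cI^\circ-1/5+O(1/S)$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{ap:tight}. After the weights are divided by $K$, the first network satisfies all assumptions of \cite{LL}. So the order $1/S$ for the difference of the optimal values is exact in that setting too.

\subsection{Networks without a Lower Bound}

It is natural to ask whether Assumption~\ref{as:2} can be dropped altogether. It cannot.

\begin{thm}[Failure of the DE design]\label{thm:fail}
There are absolute constants $c,C>0$ with the following property. For every $\delta\in(0,1)$ and all large $S=4n$, there is a network with $M=S$, $K=3n$, $\sigma_{km}\le1$, $\rho_m\in\{\delta^{3/2},1\}$ and $P_{\max}=\infty$ such that:
\begin{enumerate}
\item if $\alpha=\delta^2/S$ is admissible, then $\cI^\circ\ge cS$;
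\item every design that is feasible for $\cP_E$, whatever its $\alpha$, satisfies $\max\{\cI(\Psi),\bar\cI(\Psi)\}\le C\sqrt\delta\,S$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{ap:fail}. In this network, nulling certain weak users steers power away from the antennas with small budgets, and the DE underestimates this effect. For a small fixed $\delta$, Assumption~\ref{as:1} holds and yet the gap is linear in $S$.

\section{Conclusion}\label{sec:concl}

We have shown that optimizing the DE in place of the average weighted sum-rate costs at most a constant times the largest weight, and that this order is optimal. A lower bound on either the gains or the regularization factor is sufficient, and the two cannot both be omitted.

One quantitative question is left open. Suppose that the gains may vanish and that $\alpha_{\min}$ decreases with $S$. By Theorem~\ref{thm:main}, the gap is $o(Sw_{\max})$ if $\alpha_{\min}\ge S^{-c}$ for a small absolute constant $c$. By Theorem~\ref{thm:fail}, this can fail when $\alpha_{\min}$ is of order $1/S$. We have not determined the threshold between these two scales.

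\appendix

\subsection{Preliminary Estimates}\label{ap:pre}

We have $dG=-G\,dJ\,G$. If a real function $f$ of $X$ has differential $df=\operatorname{Re}\sum_{x,y}\Gamma_{xy}\,dJ_{xy}$, the Gaussian Poincar\'e inequality gives
\begin{equation}\label{eq:poin}
\Var f\le\sum_{x,y}a_{xy}\E|\Gamma_{xy}|^2 .
\end{equation}
Regularity gives $\|\Omega\|_{100}\le\kappa$, which suffices for every use of H\"older's inequality below. By Markov's inequality, the event $\mathcal B=\{\Omega>e\kappa\}$ has probability at most $S^{-100}$. From \eqref{eq:v},
\begin{equation}\label{eq:vb}
v_x\ge1/(1+L\kappa),\qquad v_m\le1,\qquad \eta+r_l\ge1/\kappa .
\end{equation}

Let $e_x$ be the $x$-th coordinate vector, $\bj_x=Je_x$, and $D_x=\operatorname{diag}(a_{xy})_y$. The vector $\bj_x\sim\mathcal{CN}(0,D_x)$ is independent of $G^{(x)}$, and $\big\|\,\|\bj_x\|^2\big\|_n\le Cr_x$ for each fixed $n$. For $y\ne x$, the Schur complement formulas read
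\begin{equation}\label{eq:cav}
\begin{gathered}
G_{xx}^{-1}=\Lambda_{xx}+\bj_x^\dagger G^{(x)}\bj_x,\qquad G_{xy}=G_{xx}\xi_{xy},\qquad \xi_{xy}=\bj_x^\dagger G^{(x)}e_y,\\
G_{yx}=-G_{xx}(G^{(x)}\bj_x)_y,\qquad Ge_y=G^{(x)}e_y+G_{xy}(e_x-G^{(x)}\bj_x).
\end{gathered}
\end{equation}
In particular, $|(G^{(x)}\bj_x)_y|=|\xi_{xy}|$. Given $G^{(x)}$, the variable $\xi_{xy}$ is complex Gaussian with variance $U_{xy}=\|D_x^{1/2}G^{(x)}e_y\|^2$.

Let $l$ be a user, and let $G'$ be $G$ or $G^{(x)}$ with $x\ne l$. Then $\eta G'e_l=e_l-G'\bj_l$. By \eqref{eq:vb}, either $\eta\ge c$ or $r_l\ge c$, so
\begin{equation}\label{eq:off}
\sum_{y\ne l}|G'_{yl}|^2\le\Omega^2\min\{1,\|\bj_l\|^2/\eta^2\}\le C\Omega^2(\|\bj_l\|^2+r_l).
\end{equation}
Hence $U_{xl}\le C\Omega^2[a_{xl}+\eps(\|\bj_l\|^2+r_l)]$, and
\begin{equation}\label{eq:mom}
\|U_{xl}\|_{16}+\|\xi_{xl}\|_{32}^2+\|G_{xl}\|_{16}^2\le Cb_{xl},\qquad x\ne l .
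\end{equation}

\subsection{Proof of Lemma~\ref{lem:sig}}\label{ap:sig}

By \eqref{eq:poin}, $\Var G_{xx}\le\eps\E\Omega^4\le C\eps$. If $a_{xy}\ne0$, then one of $x,y$ is an antenna. So \eqref{eq:off} gives the finer bound
\[
\Var t_k\le\Var G_{kk}\le2\eps\,\E\Big[\Omega^2\sum_m|G_{mk}|^2\Big]\le C\eps r_k .
\]

Put $g_x=\E G_{xx}$ and $Z_x=\sum_ya_{xy}G_{yy}$. Gaussian integration by parts gives $\E[J_{xy}G_{yx}]=a_{xy}\E[G_{xx}G_{yy}]$. The identity $(\Lambda+J)G=\bI$ therefore yields
\begin{equation}\label{eq:stein}
\E[G_{xx}(\Lambda_{xx}+Z_x)]=1 .
\end{equation}
Thus $g_x(\Lambda_{xx}+(Ag)_x)=1+\varrho_x$, where $\varrho_x=-\sum_ya_{xy}\operatorname{Cov}(G_{xx},G_{yy})$ satisfies $|\varrho_x|\le C\eps r_x$. Since $g_y\le\kappa$ for all $y$, this implies $g_x\ge c$. Combining it with \eqref{eq:v}, we obtain
\[
g_x-v_x=v_x\varrho_x-g_xv_x\big(A(g-v)\big)_x .
\]
Let $d_x=|g_x-v_x|/\sqrt{g_xv_x}$. By the Cauchy--Schwarz inequality,
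\[
d_x\le C\eps+\sum_y\sqrt{g_xv_x}\,a_{xy}\sqrt{g_yv_y}\,d_y
\le C\eps+\sqrt{(1+C\eps)(1-\Lambda_{xx}v_x)}\ \max_{y:\,a_{xy}>0}d_y .
\]
The factor $1-\Lambda_{xx}v_x$ is at most $1$ for a user and at most $1-c$ for an antenna. Applying the inequality once on each side gives $\max_xd_x\le C\eps$ for $S\ge C$.

Finally, $\bar t_k=v_k(Av)_k\ge cr_k$ and $\E t_k=g_k(Ag)_k-\varrho_k$. Hence $|\E t_k-\bar t_k|\le C\eps r_k\le C\eps\bar t_k$.

\subsection{Proof of Lemma~\ref{lem:link}}\label{ap:link}

We first prove that
\begin{equation}\label{eq:Teq}
T_{xl}=v_x^2\big(\delta_{xl}+(AT)_{xl}\big)+O(\eps b_{xl}).
\end{equation}
For $x=l$, this follows from Lemma~\ref{lem:sig} and $(AT)_{ll}\le\eps\E\Omega^2$. Let $x\ne l$, and write $u=G^{(x)}e_l$, $\xi=\xi_{xl}$ and $U=U_{xl}$. By \eqref{eq:v} and \eqref{eq:cav}, $G_{xx}^{-1}=v_x^{-1}+\Delta$, where $\Delta=\Delta_1+\Delta_2$ and
\[
\Delta_1=\bj_x^\dagger G^{(x)}\bj_x-\tr D_xG^{(x)},\qquad \Delta_2=\tr D_xG^{(x)}-(Av)_x .
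\]

Given $G^{(x)}$, the term $\Delta_1$ is a centered Gaussian quadratic form. Its matrix $D_x^{1/2}G^{(x)}D_x^{1/2}$ has squared Frobenius norm at most $\eps r_x\Omega^2$, so $\|\Delta_1\|_3\le C\sqrt\eps$. For $\Delta_2$, we use
\[
\Var Z_x\le\eps\,\E\|GD_xG\|_F^2\le C\eps^2,\qquad |Z_x-\tr D_xG^{(x)}|\le\eps\Omega^3\|\bj_x\|^2,
\]
which follow from \eqref{eq:poin} and \eqref{eq:cav}. With Lemma~\ref{lem:sig}, they give $\|\Delta_2\|_2\le C\eps$. Also $\|\Delta_2\|_6\le C$, so interpolation gives $\|\Delta_2\|_3\le C\sqrt\eps$.

Iterating $G_{xx}=v_x-v_xG_{xx}\Delta$ gives $G_{xx}^2=v_x^2-2v_x^3\Delta+O(\Omega^2\Delta^2)$. We multiply by $|\xi|^2$ and take expectations. By Wick's formula and \eqref{eq:mom},
\begin{align*}
|\E[\Delta_1|\xi|^2]|&=|\E[u^\dagger D_xG^{(x)}D_xu]|\le\eps\,\E[\Omega U]\le C\eps b_{xl},\\
|\E[\Delta_2|\xi|^2]|&=|\E[\Delta_2U]|\le C\eps b_{xl},\\
\E[\Omega^2\Delta^2|\xi|^2]&\le\|\Omega\|_{12}^2\|\Delta\|_3^2\|\xi\|_{12}^2\le C\eps b_{xl}.
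\end{align*}
Therefore
\begin{equation}\label{eq:TU}
T_{xl}=v_x^2\,\E U_{xl}+O(\eps b_{xl}).
\end{equation}

Next, \eqref{eq:cav} gives $(AT)_{xl}=\E\|D_x^{1/2}(u-G_{xl}G^{(x)}\bj_x)\|^2$. Expanding the square produces $\E U$ and two other terms. The quadratic term is at most $\eps\E[\Omega^2\|\bj_x\|^2|G_{xl}|^2]\le C\eps b_{xl}$. In the cross term, $u^\dagger D_xG^{(x)}\bj_x$ is conditionally Gaussian with variance at most $\eps^2\Omega^2U$. That term is therefore also $O(\eps b_{xl})$, by the Cauchy--Schwarz inequality. This proves \eqref{eq:Teq}.

Let $b=(b_{xl})_x$. By \eqref{eq:Teq}, $|T_{xl}-\Theta_{xl}|\le C\eps(\Theta b)_x$. Also $\Theta_{xl}\le(\Theta b)_x$, so it suffices to prove $\Theta b\le Cb$. The row sums of $VAV$ are at most $1$ for users and at most $1-c$ for antennas. Hence those of $(VAV)^2$ are at most $1-c$, and $\Theta\one\le C\one$. Since $(A^2)_{xl}\le\eps r_l$, we have $Ab\le Cb$ and $A^2b\le C\eps r_l\one$. The claim follows from
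\[
\Theta=V^2+V^2AV^2+\Theta AV^2AV^2 .
\]
The same identity gives $\Theta_{ml}\ge v_m^2a_{ml}v_l^2\ge ca_{ml}$.

\subsection{Proof of Lemma~\ref{lem:var}}\label{ap:var}

All sums over $l$ exclude $k$. Let $z=\sum_lp_lG_{lk}e_l$. Then
\[
dI_k=-2\eta^2\operatorname{Re}\,(G^\dagger z)^\dagger\,dJ\,Ge_k,\qquad \eta G^\dagger z=z+G^\dagger Jz .
\]
By \eqref{eq:poin}, $\Var I_k\le8\eta^2(Y_1+Y_2)$, where
\[
Y_1=\sum_{l,m}a_{lm}p_l^2\,\E|G_{kl}|^2|G_{km}|^2,\qquad Y_2=\eps\,\E[\Omega^4\|Jz\|^2].
\]
It suffices to bound each of them by $(C/S)(1+\sum_lq_lp_lT_{kl})$.

\emph{The term $Y_1$.} Outside $\mathcal B$, we have $|G_{kl}|^2|G_{km}|^2\le C|\xi_{kl}|^2|\xi_{km}|^2$ and $\|G^{(k)}\|\le e\kappa$. Given such a $G^{(k)}$, the product $|\xi_{kl}|^2|\xi_{km}|^2$ has mean at most $2U_{kl}U_{km}\le C\eps U_{kl}$. By \eqref{eq:TU}, $\E U_{kl}\le C(T_{kl}+\eps^2r_l)$. By \eqref{eq:mom}, the event $\mathcal B$ contributes at most $C\eps^2r_l\Pr(\mathcal B)^{1/2}$. Hence
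\[
\E|G_{kl}|^2|G_{km}|^2\le C\eps(T_{kl}+\eps r_l/S).
\]
Using \eqref{eq:sums} and $\sum_lq_l^2\le CS^2$, we obtain
\[
Y_1\le\frac CS\sum_lq_l\Big(p_lT_{kl}+\frac{q_l}{S^2}\Big)\le\frac CS\Big(1+\sum_lq_lp_lT_{kl}\Big).
\]

\emph{The term $Y_2$.} The vector $Jz$ is supported on the antennas. Put $\omega_{lm}=(G^{(m)}\bj_m)_l$, so that $|\omega_{lm}|=|\xi_{ml}|$ and $G_{lk}=G^{(m)}_{lk}-G_{mk}\omega_{lm}$. Then
\[
(Jz)_m=-\sum_lp_l\overline{J_{lm}}\,G^{(m)}_{lk}+G_{mk}\sum_lp_l\overline{J_{lm}}\,\omega_{lm}.
\]
By \eqref{eq:mom} and \eqref{eq:sums}, the second term has $L^2$ norm at most $C\sqrt\eps\sum_lp_lb_{ml}\le C\sqrt\eps\,\tau$. By independence, the first has second moment
\[
\sum_lp_l^2a_{lm}\E|G^{(m)}_{lk}|^2\le\sum_lp_l^2a_{lm}(2T_{kl}+C\eps b_{ml})\le2\sum_lp_l^2a_{lm}T_{kl}+C\eps\tau^2 .
\]
Summing over $m$ and using $\eps\tau=L/S$ gives
\[
\eps\,\E\|Jz\|^2\le\frac CS\Big(1+\sum_lq_lp_lT_{kl}\Big).
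\]
This bounds the contribution to $Y_2$ from outside $\mathcal B$. Finally, $\|Jz\|\le\sum_lp_l|G_{lk}|\,\|\bj_l\|$ has $L^8$ norm at most $C\sqrt\eps\sum_lp_lr_l\le C\sqrt\eps\,\tau S$. So $\mathcal B$ contributes at most $C\eps^2\tau^2S^2\Pr(\mathcal B)^{1/2}\le C/S$.

\subsection{Proof of Proposition~\ref{prop:tr}}\label{ap:tr}

If $\bp$ is feasible for either problem, then $N(\bp)\le C$. By \eqref{eq:means} and $\rho_m\ge1/L$, we can choose $C_0$ so that $\bp^\flat$ is feasible for the other problem.

Decreasing powers preserves admissibility and both sets of constraints. Moreover, if $\bp'\le\bp$ and $p'_k=\theta p_k$, then
\begin{equation}\label{eq:mono}
R_k(\bp')\ge R_k(\bp)+\log\theta,\qquad \bar R_k(\bp')\ge\bar R_k(\bp)+\log\theta .
\end{equation}
So the back-off costs at most $C_0/S$ per user. Losses of this size are acceptable, as are losses of $Cq_k/S$, because
\begin{equation}\label{eq:budget}
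\sum_kw_k\frac{1+q_k}{S}\le Cw_{\max}.
\end{equation}

Let $\Phi(s,i)=\log(1+s^2/(1+i))$. For a fixed user $k$, put $s=\sqrt{p_k}\,t_k$, $\bar s=\E s$ and $\mu=\E I_k$. By Lemma~\ref{lem:sig} and \eqref{eq:means},
\begin{equation}\label{eq:basic}
\Var s\le Cq_k/S,\qquad \mu\le C,\qquad |\Phi(\bar s,\mu)-\bar R_k(\bp)|\le C/S .
\end{equation}
The last bound holds because the two SINRs agree up to a factor $1+O(1/S)$.

\emph{Part 1).} We use the standard mean square error bound; see \cite{Medard,Shi}. For every real $\theta$, we have $(1+\gamma_k)^{-1}\le(1-\theta s)^2+\theta^2(1+I_k)$. Taking expectations, minimizing over $\theta$ and applying Jensen's inequality gives
\begin{equation}\label{eq:mse}
R_k\ge\Phi(\bar s,\mu+\Var s)\ge\Phi(\bar s,\mu)-\Var s .
\end{equation}
Now \eqref{eq:mono}--\eqref{eq:basic} prove part 1).

\emph{Part 2).} Put $\phi=\bar s^2/(1+\bar s^2)$. For $i\ge0$, direct differentiation gives
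\[
\Phi_{ss}\le2,\qquad |\Phi_{si}(\bar s,i)|\le2\sqrt\phi,\qquad \Phi_{ii}(\bar s,i)\le2\phi,\qquad -\Phi_i(\bar s,i)\ge\frac{\phi}{(1+i)^2}.
\]
Expanding first in $s$ and then in $i$, we obtain
\begin{align*}
R_k&\le\E\Phi(\bar s,I_k)+\operatorname{Cov}\big(s,\Phi_s(\bar s,I_k)\big)+\Var s\\
&\le\Phi(\bar s,\mu)+2\phi\Var I_k+2\Var s .
\end{align*}
By Lemma~\ref{lem:var}, there is a constant $C_2\le C$ such that, with $\delta_l=C_2q_l/S$,
\begin{equation}\label{eq:upper}
R_k(\bp)\le\Phi(\bar s,\mu)+\frac{\phi}{(1+\mu)^2}\sum_{l\ne k}\delta_l\mu_{kl}+\frac{C(1+q_k)}{S}.
\end{equation}
The same $C_2$ works for every vector that is feasible for $\cP$.

First replace each $p_l$ by $p_l/\max(1,2\delta_l)$. By \eqref{eq:mono}, this costs user $l$ at most $2\delta_l$, and hence it costs at most $Cw_{\max}$ in total. We may therefore assume that $\delta_l\le1/2$ for all $l$.

Now let $\hat p_l=(1-\delta_l)p_l$. The mean interference at user $k$ becomes $\hat\mu=\mu-\sum_{l\ne k}\delta_l\mu_{kl}$. By the lower bound on $-\Phi_i$, the first two terms on the right of \eqref{eq:upper} add up to at most $\Phi(\bar s,\hat\mu)$. Applying \eqref{eq:basic} to $\hat\bp$ gives
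\[
\Phi(\bar s,\hat\mu)\le\Phi\big(\sqrt{1-\delta_k}\,\bar s,\hat\mu\big)-\log(1-\delta_k)\le\bar R_k(\hat\bp)+\frac CS+2\delta_k .
\]
By \eqref{eq:budget}, $\cI(\bp)\le\bar\cI(\hat\bp)+Cw_{\max}$. Taking $\bp'=\hat\bp^\flat$ completes the proof.

\subsection{Proof of Lemma~\ref{lem:corner}}\label{ap:corner}

Here $c$ and $C$ depend only on $L$, unless $\beta$ is indicated. For a matrix $Y$, let $s(Y)=\min_{\|u\|=1}\|Y^\dagger u\|$. We use an averaged form of the usual net bound.

\begin{lem}\label{lem:sv}
Let $Y$ be a $K\times S'$ matrix, $K<S'\le S$, with independent centered circular Gaussian entries whose variances lie in $[1/(LS),L/S]$. Then $\E\,s(Y)^{-(S'-K)}\le C^S$.
\end{lem}

\begin{IEEEproof}
For a unit vector $u$, the entries of $Y^\dagger u$ are independent, with variances at least $1/(LS)$. Comparison with a Gamma variable gives
\[
\E\|Y^\dagger u\|^{-2(S'-1)}\le\frac{(LS)^{S'-1}}{(S'-1)!}\le C^S .
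\]
Let $u_0$ attain $s=s(Y)$. If $1-|u_0^\dagger u|^2\le s^2/\|Y\|^2$, then $\|Y^\dagger u\|^2\le2s^2$. Such vectors $u$ have uniform measure $(s/\|Y\|)^{2(K-1)}$ on the unit sphere. Averaging the previous display over $u$ therefore gives
\[
\E\big[s^{-2(S'-K)}\|Y\|^{-2(K-1)}\big]\le C^S .
\]
The standard tail bound $\Pr(\|Y\|>C+t)\le e^{-St^2/L}$ (see \cite[Lemma 3]{LL}) gives $\E\|Y\|^{2(K-1)}\le C^S$. The Cauchy--Schwarz inequality finishes the proof.
\end{IEEEproof}

\emph{Part 2).} Let $\beta\le1/2$, $K>(1-\beta)S$ and $\alpha\le\beta^2$, so that $\tau=1$ and $\eta=\alpha$. Put $\bar v=S^{-1}\sum_mv_m$. By \eqref{eq:v}, $\bar v/L\le1/v_k\le\alpha+L\bar v$. The last identity in \eqref{eq:ids} then gives
\[
\frac{\alpha}{2(\alpha+L\bar v)}\le\bar v\le\beta+\frac{\alpha L}{\bar v}.
\]
Hence $c\sqrt\alpha\le\bar v\le C\beta$ and $v_k\ge c/\beta$. The first two identities in \eqref{eq:ids} give
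\[
\sum_m\Theta_{km}=\sum_{l,m}\Theta_{kl}a_{lm}v_m^2\ge c\alpha\sum_l\Theta_{kl},\qquad \sum_m\Theta_{km}+\alpha\sum_l\Theta_{kl}=v_k .
\]
It follows that $\sum_m\Theta_{km}\ge cv_k\ge c/\beta$.

The true quantity $\sum_mT_{km}=\E(QXX^\dagger Q)_{kk}$ is nonincreasing in $\alpha\in(0,1]$. At $\alpha=\beta^2$ the pair is $\beta^{-2}$-regular, so Lemma~\ref{lem:link} shows that this quantity is within $C(\beta)/S$ of its DE. Thus $\sum_mT_{km}\ge c/\beta$ for all $\alpha\le\beta^2$, once $S\ge C(\beta)$. Summing the power constraints of either problem over the antennas, we get $\sum_kp_k\le C\beta S$. The rate of user $k$ in either problem is at most $\log(1+p_k)$.

Now take $\alpha=1$, where the pair is $1$-regular and $r_k\ge1/L$. By \eqref{eq:means}, there is $c_1\in(0,1]$ such that $N(\bp')\le c_1$ implies feasibility of $\bp'$ for both problems. For such $\bp'$, Lemma~\ref{lem:sig} and \eqref{eq:mse} show that both rates of user $k$ are at least $\log(1+c_2p'_k)$. The constants $c_1,c_2>0$ depend only on $L$. Set $\lambda=2/c_2$. Since $N(\lambda\bp)\le C\lambda\beta$, choosing $\beta$ small enough proves part 2).

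\emph{Part 1).} If $\alpha\ge\beta^2$, the pair is $\beta^{-2}$-regular. Suppose instead that $\alpha<\beta^2$ and $K\le(1-\beta)S$. By \eqref{eq:ids}, $\bar v\ge\beta$, so $v_k\le L/\beta$.

Let $s_*$ be the minimum of $s(Y)$ over the $S$ matrices $Y$ obtained by deleting one column of $X$. Restoring that column, or deleting a row, does not decrease $s(\cdot)$. The block formula \eqref{eq:G} therefore gives $\Omega\le2(1+s_*^{-2})$. For large $S$, the number $d=S-1-K$ is at least $\beta S/2$ and at least $200\log(eS)$. Lemma~\ref{lem:sv} gives $\|1/s_*\|_d\le(SC^S)^{1/d}\le C(\beta)$, which proves regularity.

\subsection{Proof of Theorem~\ref{thm:tight}}\label{ap:tight}

\emph{Part 1).} Write $P=P_{\max}\le1$. All sets $\cA$ are equivalent. Every $v_x$ equals the positive root $v_0$ of $v_0(1+v_0)=1$, and $\bar t_k=\bar t=1-v_0$. Since $\|G\|\le1$ and $\Theta\one\le\one$, every admissible design is feasible for both problems. Moreover,
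\[
\frac{\partial\bar\cI}{\partial p_l}\ge\frac{\bar t^2}{1+2P}-P\sum_k\Theta_{kl}>0
\]
for small $P$. So $\cI^*$ is attained at $\bp=P\one$, and we evaluate both objectives there.

Let $Y_k=I_k/P\in[0,1]$. Then $\log(1+\gamma_k)=Pt_k^2+P^2\chi_P(t_k,Y_k)$, where $\chi_P$ has derivatives up to order two bounded on $[0,1]^2$, uniformly in $P$. By Lemmas \ref{lem:sig}--\ref{lem:var} with $\bp=\one$, the pair $(t_k,Y_k)$ has variances $O(1/S)$, and its mean is within $O(1/S)$ of its DE. Hence
\[
R_k-\bar R_k\ge P(\E t_k^2-\bar t^2)-CP^2/S .
\]
Since $K=S$, every $Z_k$ equals $Z=S^{-1}\tr Q$. Averaging \eqref{eq:stein} over the users gives $\E[Z(1+Z)]=1$. By Jensen's inequality, $\E G_{kk}=\E Z\le v_0$. Thus $\E t_k\ge\bar t$, and $\E t_k^2-\bar t^2\ge\Var t_k$.

By \eqref{eq:cav}, $t_k=\Gamma\omega/(1+\Gamma\omega)$, where $\Gamma=\|\bj_k\|^2$ and $\omega\in[0,1]$ depends only on $G^{(k)}$ and the direction of $\bj_k$. The variable $\Gamma$ is an average of $S$ unit exponentials, independent of $\omega$. Therefore $\E\omega\ge\E t_k\ge\bar t$. For $\Gamma\le2$, we have $\partial t_k/\partial\Gamma\ge\omega/9$. With an independent copy $\Gamma'$ of $\Gamma$,
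\[
\Var t_k\ge\frac{\E\omega^2}{162}\,\E\big[(\Gamma-\Gamma')^2;\ \Gamma,\Gamma'\le2\big]\ge\frac cS .
\]
Summing over the users gives $\cI^\circ-\cI^*\ge cP-CP^2\ge cP/2$ for small $P$.

\emph{Part 2).} Let $\alpha_{\min}=\alpha_{\max}=1$, $P_{\max}=\infty$ and $\rho_m=1$. Each antenna reaches exactly one user, so there is no interference. There are $3n$ users of type I, each with one antenna of gain $\sigma^2=1$. There are $3n$ users of type II, each with three antennas of gain $\sigma^2=2/5$.

Consider a user with $d\ge1$ selected antennas, and put $a=\sigma^2/S$. Up to factors $1+O(1/S)$,
\[
T_{mk}=\Theta_{mk}=a,\qquad \bar t_k^2=d^2a^2,\qquad \E t_k^2=d(d+1)a^2 .
\]
In either problem, the power constraints read $p_ka\le1+O(1/S)$. Up to the same factors, the largest rate per selected antenna is thus $d\sigma^2/S$ in $\cP_E$ and $(d+1)\sigma^2/S$ in $\cP$. In units of $1/S$, a type I antenna contributes $1$ and $2$, respectively. A type II antenna contributes at most $6/5$ and $8/5$, with equality when $d=3$.

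Serving $2n$ type II users gives $\cI^*\ge6/5-O(1/S)$. Every solution of $\cP_E$ therefore selects only $O(1)$ type I antennas, and so $\cI(\Psi^*)\le8/5+O(1/S)$. On the other hand, serving all type I users and $n$ type II users gives $\cI^\circ\ge9/5-O(1/S)$.

\subsection{Proof of Theorem~\ref{thm:fail}}\label{ap:fail}

Group the $4n$ antennas into $2n$ pairs. In each pair, the first antenna has budget $\delta^{3/2}$ and the second has budget $1$. Each pair has one \emph{local} user, with $\sigma^2=1$ to its first antenna, $\sigma^2=\delta^2$ to its second, and zero gain to all others. There are also $n$ \emph{global} users, with $\sigma^2=1$ to every antenna. All constants below are absolute.

\emph{Part 1).} Take $\alpha=\delta^2/S$. Give power $p\le1$ to each global user and none to the local users. Split $X$ into its local rows $X_1$ and its global rows $X_2$, and put
\[
B=\alpha(X_1^\dagger X_1+\alpha\bI)^{-1},\qquad Q_2=(X_2BX_2^\dagger+\alpha\bI)^{-1}.
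\]
The global columns of $X^\dagger Q$ form the matrix $BX_2^\dagger Q_2$. Hence $SP_m\le p\|Q_2\|^2\|X_2Be_m\|^2$.

The matrix $B$ lies between $\bI$ and the projection onto $\ker X_1$, a space of dimension $2n$. Given $X_1$, the restriction of $X_2$ to this space is an $n\times2n$ matrix with independent $\mathcal{CN}(0,1/S)$ entries. So Lemma~\ref{lem:sv} gives $\E[\|Q_2\|^4\mid X_1]\le C$ for large $n$. The Cauchy--Schwarz inequality then gives $S\E P_m\le Cp\,\E\|Be_m\|^2\le Cp\,\E B_{mm}$.

We always have $B_{mm}\le1$. For the first antenna of a pair, there are independent unit exponentials $E_1,E_2$ such that
\[
B_{mm}=\frac{\delta^2(E_2+1)}{E_1+\delta^2(E_2+1)}\le\Big(\frac{\delta^2(E_2+1)}{E_1}\Big)^{3/4}.
\]
Hence $\E B_{mm}\le C\delta^{3/2}$, and a small absolute constant $p$ is feasible. The effective channel among the global users is $\sqrt p\,(\bI-\alpha Q_2)$. For large $S$, we have $\alpha\|Q_2\|\le1/2$ with probability at least $1/2$, and on this event every global user has $\gamma_k\ge p/5$. Thus $\cI^\circ\ge cS$.

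\emph{Part 2).} Let $\alpha>0$ be arbitrary, and put $a=1/(S\tau)$. Extend $\bp$ by zero on the antennas and let $u=\Theta\bp$. Then $u=V^2(\bp+Au)$ and $S\bar P_m=u_m/\tau$. Fix a pair, with antennas labeled $1,2$ and local user $j$. Define
\[
f=a\sum_{k\text{ global}}v_k,\qquad h=a\sum_{k\text{ global}}u_k,\qquad y=\frac{av_j}{1+f}.
\]
By \eqref{eq:v},
\[
v_1=\frac1{(1+f)(1+y)},\qquad v_2=\frac1{(1+f)(1+\delta^2y)},\qquad \bar t_j=\frac y{1+y}+\frac{\delta^2y}{1+\delta^2y}.
\]
Since $\bar t_j<1$, we have $y<1/\delta$. Next, $u_1=v_1^2(h+au_j)$ and $u_j\ge av_j^2u_1$, where $av_jv_1=y/(1+y)$. Hence $h/(1+f)^2\le(1+2y)u_1$. Using also $au_j\le u_1/v_1^2$, we get
\[
u_2=v_2^2(h+\delta^2au_j)\le\big[1+2y+\delta^2(1+y)^2\big]u_1\le7u_1/\delta .
\]
Feasibility for $\cP_E$ therefore forces $S\bar P_m\le7\sqrt\delta$ at every antenna. By the Cauchy--Schwarz inequality, $\bar t_k^2\le r_k\sum_mv_k^2a_{km}v_m^2\le\tau^{-1}\sum_m\Theta_{km}$. So
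\begin{equation}\label{eq:small}
\bar\cI(\Psi)\le\sum_kp_k\bar t_k^2\le\sum_mS\bar P_m\le7\sqrt\delta\,S .
\end{equation}

It remains to bound the true rates. By \eqref{eq:cav}, $t_k\le\min(1,\|\bj_k\|^2/\eta)$, so $\E t_k^2\le2\min(1,r_k/\eta)^2$. On the other hand, $\bar t_k=(Av)_k/(\eta+(Av)_k)$. For a global user, \eqref{eq:ids} gives $(Av)_k\ge an=r_k/4$. This also shows that $av_k\le1/n$, and hence $f\le1$. For a local user $j$, there are two cases. If $y\ge1$, then $\bar t_j\ge1/2$. If $y<1$, then $v_1\ge1/4$ and $(Av)_j\ge r_j/8$. Thus $\bar t_k\ge\frac1{16}\min(1,r_k/\eta)$ for every user, and $\E t_k^2\le C\bar t_k^2$. By \eqref{eq:small}, $\cI(\Psi)\le\sum_kp_k\E t_k^2\le C\sqrt\delta\,S$.

\end{document}
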